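\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb, amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\trace}{\operatorname{trace}}

\title{The pentagon is optimal among symmetric\\ $1$-cross intersecting set pair systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pairs of finite sets $(A_1,B_1),\dots,(A_m,B_m)$ form a \emph{$1$-cross intersecting} system if each $A_i$ misses $B_i$ and meets every other $B_j$ in exactly one element. King, Magnan, and Palmer proved that $m\le e^{\sqrt{ab}}$ when all $|A_i|\le a$ and all $|B_i|\le b$. We replace the base $e$ by the best possible base $\sqrt5=2.23606\ldots$ for systems whose automorphisms act transitively on the pairs. In particular, the pentagon product of F\"uredi, Gy\'arf\'as, and Kir\'aly is exactly optimal in this class. A different argument gives the base $2.2362$ under a condition on degrees that involves no group. Whether $\sqrt5$ is the right base for all systems is left open, but we disprove two natural strengthenings of that statement.
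\end{abstract}

\section{Introduction}

A \emph{set pair system} is a family $\{(A_i,B_i)\}_{i=1}^m$ of $m\ge2$ pairs of finite sets. We call it \emph{$(a,b)$-bounded} if $|A_i|\le a$ and $|B_i|\le b$ for every $i$. Bollob\'as~\cite{Bollobas1965} showed that if an $(a,b)$-bounded system has $A_i\cap B_j=\emptyset$ exactly when $i=j$, then $m\le\binom{a+b}{a}$. F\"uredi, Gy\'arf\'as, and Kir\'aly~\cite{FGK2023} asked what happens if, in addition, $|A_i\cap B_j|=1$ for all $i\ne j$. Such systems are called \emph{$1$-cross intersecting}, and $m(a,b,1)$ is the largest size of an $(a,b)$-bounded one.

Large examples come from a product defined in~\cite{FGK2023}. To form $\mathcal S\times\mathcal T$, give each pair $(A_i,B_i)$ of $\mathcal S$ its own copy $\{(A_{ij},B_{ij})\}_j$ of $\mathcal T$ on new elements, and take all pairs $(A_i\cup A_{ij},B_i\cup B_{ij})$. This preserves the $1$-cross intersecting property, multiplies the numbers of pairs, and adds the bounds on the set sizes. The powers of the \emph{pentagon}
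\[
\mathcal P=\bigl\{(\{i,i+1\},\{i+2,i+4\}) : i\in\mathbb Z_5\bigr\}
\]
give $m(n,n,1)\ge5^{n/2}$ for even $n$.

In the other direction, Holzman~\cite{Holzman2021} lowered Bollob\'as's bound by a factor of $29/30$ for $a,b\ge2$, and Kostochka, McCourt, and Nahvi~\cite{KMN2021} by a factor of $5/6$. An exponential improvement was found by King, Magnan, and Palmer~\cite{KMP2026}, who proved
\begin{equation}\label{kmp}
m(a,b,1)\le e^{\sqrt{ab}}.
\end{equation}
The best base in a bound of this form therefore lies between $\sqrt5$ and $e$.

We close this gap for transitive systems. An \emph{automorphism} of a system is a permutation of its ground set that maps every pair $(A_i,B_i)$ to a pair $(A_j,B_j)$. The system is \emph{transitive} if its automorphism group has a single orbit on the pairs. Any system made of the translates of one pair in a group is transitive, and so is any product of transitive systems.

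\begin{theorem}\label{main-thm}
Every transitive $(a,b)$-bounded $1$-cross intersecting set pair system has size
\[
m\le 5^{\sqrt{ab}/2}.
\]
More generally, an $(a,b)$-bounded $1$-cross intersecting system whose automorphism group has $k$ orbits on the pairs has size at most $k\cdot5^{\sqrt{ab}/2}$.
\end{theorem}

The bound is attained by the powers of $\mathcal P$. It is also attained, with $b=4a$, by the powers of the system $\mathcal Q$ consisting of the five pairs $(\{i\},\mathbb Z_5\setminus\{i\})$.

\begin{cor}
The largest size of a transitive $(a,b)$-bounded $1$-cross intersecting system is exactly $5^{n/2}$ if $a=b=n$ is even, and exactly $5^a$ if $b=4a$.
\end{cor}

Our second theorem needs no automorphisms. The \emph{weight} $w_\ell$ of an element $\ell$ is the number of ordered pairs $(i,j)$ with $A_i\cap B_j=\{\ell\}$. Call a $1$-cross intersecting system \emph{reciprocal} if, for all $i\ne j$, the element of $A_i\cap B_j$ has the same weight as the element of $A_j\cap B_i$. Products of reciprocal systems are reciprocal, so the powers of $\mathcal P$ and $\mathcal Q$ are examples. Put
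\[
\kappa=\tfrac12\ln5=0.80471\ldots
\qquad\text{and}\qquad
\kappa_0=\max_{q>1}\frac{\ln q}{\sqrt{q-1}}=0.80474\ldots.
\]
The maximum is attained at $q=4.92\ldots$, while $q=5$ gives $\kappa$.

\begin{theorem}\label{recip-thm}
Every reciprocal $(a,b)$-bounded $1$-cross intersecting set pair system has size
\[
m\le e^{\kappa_0\sqrt{ab}}<2.2362^{\sqrt{ab}}.
\]
\end{theorem}

Both theorems rely on a symmetry that~\eqref{kmp} does not require, so they do not determine the growth of $m(n,n,1)$ itself. Section~\ref{sec-remarks} gives two obstacles to removing the symmetry.

\medskip

\noindent{\bf AI Use.} This note was produced by Claude, an AI model made by Anthropic.

\section{Proofs}

We use the matrix formulation of~\cite{KMP2026}, together with that paper's idea of bounding the ranks of partial sums. Fix a $1$-cross intersecting system. Elements of weight zero may be deleted without affecting transitivity or reciprocity, so we assume that there are none. Let $[N]$ be the ground set. Let $d_A(\ell)$ and $d_B(\ell)$ count the sets $A_i$ and the sets $B_j$ containing $\ell$, so that $w_\ell=d_A(\ell)d_B(\ell)$. Let $M_\ell$ be the $m\times m$ zero-one matrix with a $1$ in position $(i,j)$ when $\ell\in A_i\cap B_j$. Each $M_\ell$ has rank one, and $\sum_\ell M_\ell=J-I$, where $J$ is the all-ones matrix. Hence, for every $L\subseteq[N]$,
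\[
C_L=I+\sum_{\ell\in L}M_\ell
\]
is a zero-one matrix with ones on the diagonal. All ranks are over $\mathbb R$.

The proof of Theorem~\ref{main-thm} needs three lemmas. By a \emph{block matrix} we mean the zero-one matrix of an equivalence relation on $[m]$. A block matrix with all row sums $D$ has rank $m/D$. For matrices invariant under a regular group action, the lower bound $m/D$ on the rank is a form of the uncertainty inequality; see Meshulam~\cite{Meshulam1992}. The first lemma gives a gap above this bound.

\begin{lemma}\label{gap}
Let $C$ be an $m\times m$ zero-one matrix with ones on the diagonal and all row sums equal to $D$. Suppose that $C_{g(i),g(j)}=C_{i,j}$ for all $g$ in some transitive group of permutations of $[m]$. If $C$ is not a block matrix, then
\[
\rank C\ge\frac{3m}{2D}.
\]
\end{lemma}

\begin{proof}
Partition $[m]$ into classes, placing two indices together when their columns are equal. The group permutes the classes transitively, so they have a common size $h$. The support of every row is a union of $k=D/h$ classes. If $k=1$, then the support of row $i$ is the class of $i$, and $C$ is a block matrix. Thus $k\ge2$.

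Suppose that $k\ge3$. Choose $r=\rank C$ rows that form a basis of the row space. Each column is determined by its entries in these rows. So every column has at least one $1$ in these rows, and the columns with exactly one lie in at most $r$ classes. Counting the ones in the chosen rows gives $rD\ge2m-rh$. Therefore $r\ge 2m/(D+h)\ge3m/(2D)$.

Suppose that $k=2$. The supports of the rows are the edges of a simple graph $G$ on the $m/h$ classes, and $C$ has the same rank as the unsigned incidence matrix of $G$. A vector in the kernel of that matrix takes opposite values at the ends of each edge. Hence $\rank C$ is $m/h$ minus the number of bipartite components of $G$. The graph is vertex-transitive, and thus regular. Its degree is at least $2$, since the ends of an isolated edge would have equal columns. Every bipartite component therefore has at least four vertices, and $\rank C\ge\frac34\cdot\frac mh=\frac{3m}{2D}$.
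\end{proof}

The second lemma extends, block by block, the fact that a regular zero-one matrix and its complement have equal rank; see Brualdi, Manber, and Ross~\cite{BMR1986}.

\begin{lemma}\label{complement}
Let $E$ be a block matrix with all row sums $D'$. Let $C$ be a zero-one matrix with $C\le E$ entrywise and with all row and column sums $D$, where $0<D<D'$. Then $\rank(E-C)=\rank C$.
\end{lemma}

\begin{proof}
Let $W$ be the space of vectors that are constant on each equivalence class of $E$. Both $C$ and $C^\top$ act on $W$ as multiplication by $D$, so $C$ also preserves $W^\perp$. The matrix $E$ acts as $D'$ on $W$ and as $0$ on $W^\perp$. Thus $C$ and $E-C$ are both invertible on $W$, and they are negatives of each other on $W^\perp$.
\end{proof}

The third lemma is the optimization in which the constant $\sqrt5$ appears.

\begin{lemma}\label{numerical}
Let $1\le\alpha\le\beta$ be integers, and let $q_1,\dots,q_\alpha\ge1$ be real numbers with
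\begin{equation}\label{constraint}
(q_1-1)+\frac32\sum_{k=1}^{\alpha-1}\left(q_{k+1}+\frac1{q_k}-2\right)\le\beta.
\end{equation}
Then $\ln(q_1\cdots q_\alpha)\le\kappa\sqrt{\alpha\beta}$.
\end{lemma}

\begin{proof}
If $\alpha=1$, it suffices to show that $\ln(1+\beta)\le\kappa\sqrt\beta$. For $\beta=1,2,3$ the ratio $\ln(1+\beta)/\sqrt\beta$ is less than $0.694$, $0.777$, $0.801$, respectively. For $\beta\ge4$, note that $\ln(1+v^2)$ equals $\kappa v$ at $v=2$ and has derivative at most $4/5<\kappa$ for $v\ge2$.

Now let $\alpha\ge2$ and put $\tau=\sqrt{\beta/\alpha}\ge1$. Condition~\eqref{constraint} says that $U+\sum_{k=2}^{\alpha-1}u_k\le\beta$, where
\[
U=q_1+\frac3{2q_1}+\frac32q_\alpha-4
\qquad\text{and}\qquad
u_k=\frac32\left(q_k+\frac1{q_k}-2\right).
\]
We first show that
\begin{equation}\label{middle}
\ln q_k\le\frac25\left(\tau+\frac{u_k}\tau\right).
\end{equation}
Write $y=\ln q_k$ and $u=\frac32y^2+\frac18y^4$. As $u_k=3(\cosh y-1)\ge u$, it is enough to prove $\tau+u/\tau\ge\frac52y$. If $y^2\ge\frac12$, then $u\ge\frac{25}{16}y^2$, so $\tau+u/\tau\ge2\sqrt u\ge\frac52y$. If $y^2\le\frac12$, then $u<1$, so $\tau+u/\tau\ge1+u$. The function $1+u-\frac52y$ decreases for $0\le y\le1/\sqrt2$, and it is nonnegative at the right endpoint by the previous case with $\tau=1$. This proves~\eqref{middle}.

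For the first and last factors we have
\[
q_1q_\alpha=\frac23q_1(U+4-q_1)-1\le\frac{(U+4)^2}6-1.
\]
Let $f(U)$ be the logarithm of the right-hand side. Here $U>-1$, and on this range $f$ is concave, being a sum of logarithms of positive linear functions. Also $f(2)=2\kappa$ and $f'(2)=\frac25$.

If $U\le2$, then concavity and $\tau\ge1$ give
\[
f(U)\le2\left(\kappa-\frac45\right)+\frac25(2+U)\le2\left(\kappa-\frac45\right)+\frac25\left(2\tau+\frac U\tau\right).
\]
Adding~\eqref{middle} for $2\le k\le\alpha-1$ and using $\sqrt{\alpha\beta}\ge2$, we get
\[
\ln(q_1\cdots q_\alpha)\le2\left(\kappa-\frac45\right)+\frac25\left(\alpha\tau+\frac\beta\tau\right)
=2\left(\kappa-\frac45\right)+\frac45\sqrt{\alpha\beta}\le\kappa\sqrt{\alpha\beta}.
\]

If $U\ge2$, consider $f(v^2/2)$ for $v\ge2$. It equals $\kappa v$ at $v=2$, and its derivative is
\[
\frac{4v(v^2+8)}{v^4+16v^2+40}<\frac4{4.98}<\kappa.
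\]
The first inequality follows from the identity
\[
v^4+16v^2+40-4.98\,v(v^2+8)=(v^2-2.49v+0.7)^2+(8.3999v^2-36.354v+39.51),
\]
in which the last quadratic has negative discriminant. Hence $f(U)\le\kappa\sqrt{2U}\le\frac\kappa2(2\tau+U/\tau)$. Since $\frac25<\frac\kappa2$, adding~\eqref{middle} now gives $\ln(q_1\cdots q_\alpha)\le\frac\kappa2(\alpha\tau+\beta/\tau)=\kappa\sqrt{\alpha\beta}$.
\end{proof}

To prove the theorem, we cut the passage from $I$ to $J$ at as many block matrices as possible. Between two consecutive cuts, Lemma~\ref{gap} applies to every invariant partial sum.

\begin{proof}[Proof of Theorem~\ref{main-thm}]
An orbit with at least two pairs is itself a transitive system, so the second assertion follows from the first. Assume that the system is transitive.

Call $L\subseteq[N]$ \emph{invariant} if every automorphism maps $L$ to itself. In that case $C_L$ is invariant under a transitive group, so all its row and column sums have a common value $D(L)$. Both $C_\emptyset=I$ and $C_{[N]}=J$ are block matrices. Choose a longest chain
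\[
\emptyset=L_0\subsetneq L_1\subsetneq\dots\subsetneq L_r=[N]
\]
of invariant sets for which every $C_{L_j}$ is a block matrix. By transitivity, the numbers
\[
\alpha_j=|A_i\cap(L_j\setminus L_{j-1})|\qquad\text{and}\qquad\beta_j=|B_i\cap(L_j\setminus L_{j-1})|
\]
do not depend on $i$. They are positive because no element has weight zero. We claim that
\begin{equation}\label{step}
\ln\frac{D(L_j)}{D(L_{j-1})}\le\kappa\sqrt{\alpha_j\beta_j}\qquad(1\le j\le r).
\end{equation}

Fix $j$, and write $K=L_j\setminus L_{j-1}$, $\alpha=\alpha_j$, and $\beta=\beta_j$. Exchanging $A_i$ with $B_i$ for all $i$ transposes every $C_L$, which does not affect the chain. We may therefore assume $\alpha\le\beta$.

Let $d_1\le\dots\le d_\alpha$ list the values $d_B(\ell)$ for $\ell\in A_i\cap K$. The list does not depend on $i$, and it contains $d_B(\ell)$ for every $\ell\in K$. Put
\[
D_k=D(L_{j-1})+d_1+\dots+d_k\qquad(0\le k\le\alpha),
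\]
so that $D_\alpha=D(L_j)$.

For an integer $0\le s<d_\alpha$, let $K_s=\{\ell\in K:d_B(\ell)>s\}$. This set is nonempty and invariant. With $L=L_j\setminus K_s$, subadditivity of rank and Lemma~\ref{complement} give
\[
|K_s|\ge\rank\sum_{\ell\in K_s}M_\ell=\rank(C_{L_j}-C_L)=\rank C_L.
\]
If $s<d_1$, then $L=L_{j-1}$, so $|K_s|\ge m/D_0$. If $d_k\le s<d_{k+1}$, then $D(L)=D_k$ and $L_{j-1}\subsetneq L\subsetneq L_j$. By the choice of the chain, $C_L$ is not a block matrix, so Lemma~\ref{gap} gives $|K_s|\ge3m/(2D_k)$. On the other hand,
\[
\sum_{s=0}^{d_\alpha-1}|K_s|=\sum_{\ell\in K}d_B(\ell)=m\beta.
\]
It follows that
\[
\beta\ge\frac{d_1}{D_0}+\frac32\sum_{k=1}^{\alpha-1}\frac{d_{k+1}-d_k}{D_k}.
\]
Set $q_k=D_k/D_{k-1}$. Then $d_k/D_{k-1}=q_k-1$ and $d_k/D_k=1-1/q_k$, so the last inequality is exactly~\eqref{constraint}. Lemma~\ref{numerical} now yields~\eqref{step}.

Finally, $D(L_0)=1$ and $D(L_r)=m$, while $\sum_j\alpha_j\le a$ and $\sum_j\beta_j\le b$. Summing~\eqref{step} and applying Cauchy--Schwarz,
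\[
\ln m\le\kappa\sum_{j=1}^r\sqrt{\alpha_j\beta_j}\le\kappa\sqrt{ab}.\qedhere
\]
\end{proof}

In a reciprocal system, the partial sums taken in order of weight are symmetric matrices. This lets us follow their eigenvalues, which carry more information than their ranks. Define
\[
\varphi(y)=\begin{cases}2y\ln(2/y)-2y+y^2&\text{if }0<y<2,\\0&\text{otherwise.}\end{cases}
\]
Direct integration shows that, for real $\lambda$ and $t>0$,
\begin{equation}\label{integral}
t\,\varphi(\lambda/t)=\int_0^t\max\left\{0,\frac{2\lambda}z-\frac{\lambda^2}{z^2}\right\}\mathrm dz.
\end{equation}
For a real symmetric matrix $S$, let $\Phi(S)$ be the sum of $\varphi(\lambda)$ over its eigenvalues $\lambda$, counted with multiplicity.

\begin{lemma}\label{interlace}
If $S$ and $S'$ are real symmetric matrices, then $|\Phi(S)-\Phi(S')|\le\kappa_0^2\rank(S-S')$.
\end{lemma}

\begin{proof}
By~\eqref{integral}, $\varphi\ge0$. For $0<y<2$ and $q=2/y$,
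\[
\varphi(y)=2y\ln q-(q-1)y^2\le\frac{(\ln q)^2}{q-1}\le\kappa_0^2.
\]
The derivative $\varphi'(y)=2\ln(2/y)-4+2y$ is convex on $(0,2]$. It is positive near $0$, negative at $1$, and zero at $2$. So $\varphi$ first increases and then decreases, and each set $\{y:\varphi(y)>h\}$ with $h>0$ is an interval.

By the spectral theorem, we may assume that $S-S'$ has rank one. The eigenvalues of $S$ and $S'$ then interlace~\cite[Section~4.3]{HJ2013}, so the numbers of them in any interval differ by at most one. Apply this to the intervals $\{y:\varphi(y)>h\}$ and integrate over $0<h<\kappa_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{recip-thm}]
Put $t_\ell=\sqrt{w_\ell}/\kappa_0>1$. For $t\ge\frac12$, define
\[
S(t)=I+\sum_{\ell:\,t_\ell\le t}M_\ell\qquad\text{and}\qquad V(t)=t\,\Phi\bigl(S(t)/t\bigr).
\]
The matrix $S(t)$ is symmetric because the system is reciprocal. Its eigenvalues sum to $m$, and their squares sum to its number of ones. Away from the points $t_\ell$, equation~\eqref{integral} therefore gives
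\[
V'(t)\ge\frac{2m}t-\frac1{t^2}\Bigl(m+\sum_{\ell:\,t_\ell\le t}w_\ell\Bigr).
\]
At a point $t$ that equals $t_\ell$ for exactly $k$ elements $\ell$, the matrix $S$ changes by a matrix of rank at most $k$. By Lemma~\ref{interlace}, $V$ drops there by at most $\kappa_0^2kt$. Also $V(\frac12)=\frac12\Phi(2I)=0$. Take $T$ larger than $m$ and than every $t_\ell$. Integrating from $\frac12$ to $T$ and using $m+\sum_\ell w_\ell=m^2$, we obtain
\[
V(T)\ge2m\ln(2T)-2m+\frac{m^2}T-\sum_\ell\left(\frac{w_\ell}{t_\ell}+\kappa_0^2t_\ell\right).
\]
But $S(T)=J$ has the single nonzero eigenvalue $m$, so $V(T)=2m\ln(2T/m)-2m+m^2/T$. Each term of the last sum equals $2\kappa_0\sqrt{w_\ell}$, and hence
\begin{equation}\label{weights}
m\ln m\le\kappa_0\sum_{\ell\in[N]}\sqrt{w_\ell}.
\end{equation}
We finish as in~\cite{KMP2026}. Since $\sum_\ell d_A(\ell)\le ma$ and $\sum_\ell d_B(\ell)\le mb$, Cauchy--Schwarz gives $\sum_\ell\sqrt{w_\ell}\le m\sqrt{ab}$. Thus $\ln m\le\kappa_0\sqrt{ab}$.
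\end{proof}

\section{Concluding remarks}\label{sec-remarks}

By our two theorems, a construction of size $c^n$ with $a=b=n$ and $c>2.2362$ would need exponentially many orbits and could not be reciprocal. The statement one would most like to have is the following, which we have been unable to prove or disprove.

\begin{prob}\label{problem}
Is $m(a,b,1)\le5^{\sqrt{ab}/2}$ for all $a$ and $b$?
\end{prob}

The proof of~\eqref{kmp} establishes~\eqref{weights} for all systems with $1$ in place of $\kappa_0$. One might hope to solve Problem~\ref{problem} by lowering that constant to $\kappa$. This is impossible: even~\eqref{weights} can fail without reciprocity.

\begin{obs}
There is a $1$-cross intersecting system with $m\ln m>0.8049\sum_\ell\sqrt{w_\ell}$.
\end{obs}

\begin{proof}
Let $\mathcal Q'$ arise from $\mathcal Q$ by exchanging the two sets in each pair. The product $\mathcal Q\times\mathcal Q'\times\mathcal P\times\mathcal P$ has $625$ pairs. Its ground set has one level for each factor. The four levels have $5$, $25$, $125$, and $625$ elements, with degrees $(d_A,d_B)$ equal to $(125,500)$, $(100,25)$, $(10,10)$, and $(2,2)$. Thus $\sum_\ell\sqrt{w_\ell}=5000$.

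Each $A_i$ has exactly one element on the first level, and each $B_i$ has exactly one on the second. We can therefore add a pair $(A_0,B_0)$, where $A_0$ is the whole second level and $B_0$ is the whole first level. This raises $\sqrt{w_\ell}$ by less than $\frac14$ for each of $30$ elements. The new system has $\sum_\ell\sqrt{w_\ell}<5007.5$ and $m\ln m=626\ln626>4031$.
\end{proof}

Both $\ln m$ and $\frac1m\sum_\ell\sqrt{w_\ell}$ are additive under products, so the same ratio occurs in arbitrarily large systems.

A similar construction shows that a positive answer to Problem~\ref{problem} cannot come from an argument that works over every field.

\begin{obs}
Let $p$ be an odd prime. For some $n$ there is an $(n,n)$-bounded system of more than $5^{n/2}$ pairs in which $A_i\cap B_i=\emptyset$ for all $i$ and $|A_i\cap B_j|\equiv1\pmod p$ for all $i\ne j$.
\end{obs}

\begin{proof}
In the power $\mathcal P^{p+1}$, every set has two elements on each of the $p+1$ levels. Add a pair $(A_0,B_0)$, where $A_0$ is the union of half of the levels and $B_0$ is the union of the other half. All new cross intersections have size $p+1$, so the congruence holds. Moreover,
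\[
Z=\sum_i5^{-(|A_i|+|B_i|)/4}>1,
\]
because the old pairs already contribute $1$.

Products preserve the disjointness and congruence conditions, and they multiply the values of $Z$. In the $r$th power of the enlarged system, $(|A_i|,|B_i|)$ takes at most $r+1$ values. Choose $r$ with $Z^r>r+1$. Then some value $(a,b)$ is taken by more than $5^{(a+b)/4}$ pairs. Multiply this subsystem by a copy in which the two sets of each pair are exchanged. The result has the required properties with $n=a+b$.
\end{proof}

\end{document}
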